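\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\cost}{\mathit{cost}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Price of Anarchy of Fair Tree Connection Games:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Why do selfish agents build a cheap tree when the price of an edge is the in-degree of the node it points to? Bil\`o, Friedrich, Lenzner, Melnichenko and Molitor (FSTTCS'20) showed that the Price of Anarchy of their fair tree connection game is at most $8.62$. Their proof tracks the growth of in-degrees and subtree sizes along a leaf-to-root path. We give a self-contained proof of a few lines, which also lowers the bound to $3$. If neither of two siblings wants to become a child of the other, then their in-degrees add up to at least the in-degree of their parent minus one. Summing this inequality over the tree proves the theorem. A second summation shows that in equilibrium every single agent pays less than $5$, where the earlier bound was again $8.62$.
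\end{abstract}

\section{Introduction}
A basic question in strategic Network Design is how much is lost if a network is built by its users instead of a central planner. Bil\`o, Friedrich, Lenzner, Melnichenko and Molitor~\cite{BFLMM20} studied it for agents who need a route to a common root and who face prices that react to demand: the more agents attach to a node, the more each of these links costs. The users of a link split its price equally. An agent therefore likes routes with many fellow users, but dislikes nodes with many children.

The main theorem of~\cite{BFLMM20} states that every equilibrium of this game costs at most $8.62$ times the optimum. In this paper we derive the theorem, with a smaller constant, from one local inequality and double counting.

\subsection{Model, Definition, Notation}
The \emph{tree connection game (TCG)} of~\cite{BFLMM20} is played on a set $V$ of $n+1$ nodes, where $n\geq 1$. One node is the \emph{root} $r$, and the others are the \emph{agents}. Each agent $u$ picks one node $v\neq u$ and creates the directed edge $(u,v)$. We call $u$ a \emph{child} of $v$ and $v$ the \emph{parent} of $u$. Distinct children of one node are \emph{siblings}, and an agent without children is a \emph{leaf}.

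Let $T$ be the network formed by the $n$ chosen edges. We write $d(v)$ for the in-degree of $v$ in $T$, so that
\[
\sum_{v\in V}d(v)=n.
\]
Let $T(u)$ be the set of nodes that have a directed path to $u$, including $u$ itself. An edge $(u,v)$ has \emph{price} $d(v)$, which is divided equally among its \emph{users}, the agents in $T(u)$. Thus an agent $w$ whose path to the root is $P_w$ pays
\[
\cost_T(w)=\sum_{(u,v)\in P_w}\frac{d(v)}{|T(u)|}.
\]
An agent with no path to the root pays $\infty$. For convenience we set $\cost_T(r)=0$.

The network $T$ is \emph{stable}, or a \emph{pure Nash equilibrium}, if no agent can strictly lower her cost by replacing her edge. An edge to $r$ always gives finite cost, so stable networks are spanning trees directed towards $r$. The \emph{social cost} $SC(T)$ is the total cost of the agents. In such a spanning tree, each of the $d(v)$ edges into a node $v$ is paid for exactly once, whence
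\[
SC(T)=\sum_{v\in V}d(v)^2.
\]
This sum is at least $\sum_v d(v)=n$, with equality for a path through all nodes that ends in $r$. So the optimal social cost is $n$, and the \emph{Price of Anarchy (PoA)}~\cite{KP99} is the supremum of $SC(T)/n$ over all $n$ and all stable networks $T$ with $n$ agents. The \emph{Fairness Ratio} $FR(T)$ is the largest cost of an agent in $T$ divided by the smallest.

\subsection{Related Work}
Equal sharing of fixed edge prices was analyzed by Anshelevich et al.~\cite{ADKTWR}, in whose game the PoA can be as large as the number of agents. Gourv\`es and Monnot~\cite{GM08} considered games in which each agent contributes one edge of a spanning tree. Prices that depend on degrees were introduced by Chauhan et al.~\cite{CLMM17} in a variant of the network creation game of Fabrikant et al.~\cite{Fab03}. The TCG combines these three features.

The closest work is~\cite{BFLMM20}, which places the PoA of the TCG between $2.4317$ and $8.62$ (Theorems~31 and~30; we use the numbering of the full version). We know of no later improvement or other proof of the upper bound. Its proof bounds the cost of one carefully chosen leaf. It relies on the monotonicity of in-degrees along paths (Lemma~2, Corollary~3), on their strict growth every second step away from the leaves (Lemma~4), on a statement about parents of leaves (Lemma~6), and on an inequality for siblings (Lemma~7, Corollary~9). It then estimates, through a recurrence, the minimum size of a stable tree with a given root degree. Finally, the path of the leaf is cut into three ranges of in-degrees, which are treated separately, one of them by a tail of the series $\zeta(2)$.

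We borrow two moves from that proof, and analyze both from scratch. The first is the move of an agent to her sibling: inequality~\eqref{eq:oneside} below is a rearrangement of~\cite[Lemma~7]{BFLMM20}. The second, needed only for individual costs, is to relocate the most expensive leaf. In~\cite{BFLMM20} it is moved below another leaf, whereas we average over all destinations.

\subsection{Our Contribution}
We prove that the PoA of the TCG is at most $3$ (Theorem~\ref{thm:poa}). The new step is to add the sibling inequality to its mirror image. The subtree sizes then cancel, and what remains is linear in the in-degrees and can be summed over the whole tree. No information on paths, heights or the growth of subtrees is needed, and there are no recurrences or numerical estimates. Lemma~\ref{lem:siblings} and Theorem~\ref{thm:poa} make up the complete proof.

The argument in~\cite{BFLMM20} also bounds the cost of each individual agent by $8.62$. We recover this by-product as well, with the constant $5$ (Theorem~\ref{thm:individual}). Finally, we show that moves between siblings alone cannot give a bound below $3$ on the PoA (Theorem~\ref{thm:tight}).

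\section{Structure of Equilibrium Trees}
We need just one property of stable trees.

\begin{lemma}\label{lem:siblings}
If $u$ and $v$ are distinct children of a node $x$ in a stable network $T$, then
\[
d(u)+d(v)\geq d(x)-1.
\]
\end{lemma}

\begin{proof}
Let $a=|T(u)|$ and $b=|T(v)|$, and suppose that $u$ replaces $(u,x)$ by $(u,v)$. She then reaches $x$ over the edge $(u,v)$, which has price $d(v)+1$ and $a$ users, and the edge $(v,x)$, which has price $d(x)-1$ and $a+b$ users. All edges on the path from $x$ to $r$ keep their prices and their users. Since $T$ is stable,
\[
\frac{d(x)}{a}\leq\frac{d(v)+1}{a}+\frac{d(x)-1}{a+b}.
\]
Multiplying by $a$ and rearranging, we get
\begin{equation}\label{eq:oneside}
d(v)\geq\frac{b}{a+b}\,\bigl(d(x)-1\bigr).
\end{equation}
With the roles of $u$ and $v$ exchanged, this reads $d(u)\geq\frac{a}{a+b}\,(d(x)-1)$. The sum of the two inequalities is the claim.
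\end{proof}

\section{Quality of Equilibrium Trees}
We first bound the social cost of a stable tree, and then deduce a bound for each agent.

\subsection{Price of Anarchy}

\begin{theorem}\label{thm:poa}
Every stable network $T$ with $n$ agents satisfies $SC(T)\leq 3n-2d(r)$. In particular, the PoA is at most $3$.
\end{theorem}

\begin{proof}
Every node $x$ satisfies
\begin{equation}\label{eq:local}
d(x)\bigl(d(x)-1\bigr)\leq 2\sum_{u\text{ child of }x}d(u).
\end{equation}
Indeed, if $d(x)\leq 1$, then the left side is $0$. Otherwise, arrange the children of $x$ in a cycle, apply Lemma~\ref{lem:siblings} to each child and its successor, and add these $d(x)$ inequalities.

Now sum~\eqref{eq:local} over all $x\in V$. Every node other than $r$ is a child of exactly one node, so
\[
SC(T)-n=\sum_{x\in V}d(x)\bigl(d(x)-1\bigr)\leq 2\sum_{u\neq r}d(u)=2n-2d(r).
\]
As the optimal social cost is $n$, the bound on the PoA follows.
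\end{proof}

\subsection{Fairness Measure}
By Theorem~\ref{thm:poa}, the average agent pays less than $3$. Nobody pays much more, because a leaf can always attach to an average node.

\begin{theorem}\label{thm:individual}
In a stable network $T$, every agent has cost less than $5$.
\end{theorem}

\begin{proof}
Let $z$ be an agent of maximum cost. A child pays strictly more than its parent, so $z$ is a leaf. We claim that every node $v\neq z$ satisfies
\begin{equation}\label{eq:leaf}
\cost_T(z)\leq d(v)+1+\cost_T(v).
\end{equation}
If $v$ is the parent of $z$, this holds because $\cost_T(z)=d(v)+\cost_T(v)$. Otherwise, let $z$ replace her edge by $(z,v)$, for which she pays $d(v)+1$. On the path from $v$ to $r$ no price rises, as only $v$ gains a child. No edge of this path loses a user, as only the route of $z$ changes and her new route contains the whole path. Hence $z$ pays at most $\cost_T(v)$ for this path, and stability gives~\eqref{eq:leaf}.

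Summing~\eqref{eq:leaf} over the $n$ nodes $v\neq z$ and applying Theorem~\ref{thm:poa}, we obtain
\[
n\cdot\cost_T(z)\leq n+n+SC(T)<5n.\qedhere
\]
\end{proof}

\noindent Every agent uses an edge into the root and pays at least $d(r)/n$ for it. This yields the following.

\begin{corollary}
Every stable network $T$ with $n$ agents satisfies $FR(T)<5n/d(r)$.
\end{corollary}

\section{Extension: Stability under Sibling Moves}
Call a spanning tree directed towards $r$ \emph{sibling-stable} if no agent can lower her cost by redirecting her edge to one of her siblings. The proof of Theorem~\ref{thm:poa} uses no other moves, so its bound holds for all such trees. For this larger class it is optimal.

\begin{theorem}\label{thm:tight}
The supremum of $SC(T)/n$ over all $n$ and all sibling-stable trees $T$ with $n$ agents is $3$.
\end{theorem}

\begin{proof}
Only the lower bound remains. Let $B_0$ be a single node. For $h\geq 1$, let $B_h$ consist of a root with $2^h-1$ children, each of which is the root of a copy of $B_{h-1}$. In $B_h$ we have $d(x)=2d(v)+1$ whenever $v$ is a child of $x$. If a sibling $u$ of $v$ moves to $v$, then with $a=|T(u)|=|T(v)|$ her cost changes by
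\[
\frac{d(v)+1}{a}+\frac{2d(v)}{2a}-\frac{2d(v)+1}{a}=0.
\]
So $B_h$ is sibling-stable. Moreover, \eqref{eq:local} is an equality at every node, and thus $SC(B_h)=3n-2(2^h-1)$. Counting the grandchildren of the root gives $n\geq(2^h-1)(2^{h-1}-1)$, so $SC(B_h)/n$ tends to $3$ as $h\to\infty$.
\end{proof}

\noindent Theorem~\ref{thm:tight} is not a lower bound on the PoA, because $B_h$ is not stable for $h\geq 2$. Within a copy of $B_2$, a child of the top node can move to the leaf below one of her siblings. This lowers her cost of reaching the top node from $\frac32$ to $\frac12+\frac13+\frac24=\frac43$, as noted in the proof of~\cite[Theorem~10]{BFLMM20}.

\section{Conclusion}
Stable trees are cheap for a local reason. By~\eqref{eq:local}, a node with $k$ children has at least $\binom{k}{2}$ grandchildren, and no node has two grandparents. Together with the lower bound of~\cite{BFLMM20}, this places the PoA of the TCG between $2.4317$ and $3$. We leave its exact value open. By Theorem~\ref{thm:tight}, a smaller upper bound has to exploit moves to nodes other than siblings.

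\end{document}
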